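\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\GM}{\mathfrak M}
\newcommand{\bd}{\mathbf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Large solutions in varying domains]{Large solutions of semilinear elliptic equations in arbitrary varying domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

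\begin{abstract}
Let $N\ge3$, $p>1$ and let $\{D_j\}$ be an arbitrary sequence of open subsets of $\R^N$. We determine the limits of the maximal solutions of $-\Delta u+u^p=f$ in $D_j$; in smooth domains these solutions blow up on the boundary. Along a subsequence they converge to the solution of $-\Delta u+u^p=f+\mu$, where $\mu$ is a Borel measure, possibly not locally finite, which does not depend on the bounded datum $f\ge0$. In the range $p\ge\frac N{N-2}$ we compute $\mu$ from a nonlinear capacity of the complements, identify all the measures which occur, and find the critical size of periodic holes. This is the counterpart, for the blow-up condition, of the theorems of Cioranescu--Murat and Dal Maso--Mosco on the Dirichlet condition. It also describes the limits of Loewner--Nirenberg metrics, which include the Euclidean and the spherical metric. The main tool is a uniform approximation theorem: any nonnegative source, however large, can be lowered to a source of mass at most $e^m$ while the solution changes by $O(1/m)$ in measure.
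\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and aim}
Let $N\ge3$, $p>1$ and $0\le f\in L^\infty(\R^N)$. By the estimate of Keller \cite{Ke} and Osserman \cite{Os}, for every closed set $K\subset\R^N$ the equation
\begin{equation}\label{eq}
\cL u:=-\Delta u+u^p=f\quad\text{in }D=\R^N\setminus K
\end{equation}
has a largest nonnegative solution. We extend it by $+\infty$ on $K$, denote it by $U[K,f]$, and put $U[K]:=U[K,0]$. If $D$ is smooth and bounded, $U[K]$ is the unique \emph{large solution}, that is, the unique positive solution of $\cL u=0$ in $D$ which tends to $+\infty$ on $\partial D$ (Loewner and Nirenberg \cite{LN}, Bandle and Marcus \cite{BM}).

For a fixed set $K$ the function $U[K]$ is well understood. Baras and Pierre \cite{BP} proved that a compact set is removable exactly when its Bessel capacity $\mathrm{Cap}_{2,p'}$ vanishes, where $p'=\frac p{p-1}$. Wiener criteria for blow-up and two-sided capacitary estimates are due to Dhersin and Le Gall \cite{DL} for $p=2$, and to Labutin \cite{La} and Marcus and V\'eron \cite{MV} in general. It is also shown in \cite{MV} that $U[K]$ is an increasing limit of solutions with measure data carried by $K$.

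We are concerned with the following question: \emph{what are the limits of $U[K_j,f]$ when $\{K_j\}$ is an arbitrary sequence of closed sets, and how are they determined by the sets?}

For the homogeneous Dirichlet condition the answer is classical. Marchenko and Khruslov \cite{MK}, Rauch and Taylor \cite{RT} and Cioranescu and Murat \cite{CM} found that many small holes create an additional term in the limit equation. For balls at mutual distance $\ep$ the critical radius is $\ep^{N/(N-2)}$. Dal Maso and Mosco \cite{DMM} proved that the limits of the problems $-\Delta u=f$, $u\in H^1_0(D_j)$, are exactly the problems $-\Delta u+\mu u=f$, where $\mu$ is a Borel measure vanishing on polar sets. Dal Maso \cite{DM} computed $\mu$ from the capacities of the complements. We refer to Dal Maso and Murat \cite{DMu} for monotone operators.

For the blow-up condition the question seems to have remained open, even for periodically distributed balls. The closest work that we know is that of Marcus and Ponce \cite{MP}. They consider $\cL u_j=\nu_j$ for a \emph{bounded} sequence of measures, and show that the limit solves the same equation with a new measure, the reduced limit. In our problem three difficulties arise.
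\begin{itemize}
\item Large solutions have infinite energy and do not belong to $L^p$ near the boundary. Neither the variational methods of \cite{DM,DMM} nor the results of \cite{MP} apply to them.
\item The estimates in \cite{La,MV} hold up to multiplicative constants, so they cannot identify a limit.
\item The monotone approximation in \cite{MV} concerns one set $K$, and comes with no control that is uniform in $K$.
\end{itemize}
Our aim is to answer the question without any assumption on the sets.

\subsection{Main results}
We begin with the limit problems.

\begin{definition}\label{def}
A nonnegative Radon measure $\nu$ on $\R^N$ is \emph{good} if $\cL u=\nu$ has a distributional solution $0\le u\in L^p_{loc}(\R^N)$. This solution is unique and is denoted by $u[\nu]$. Let $\GM$ be the class of Borel measures which are countable sums of good measures. For $\mu\in\GM$, the \emph{solution of $\cL u=\mu$} is the function
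\[
u[\mu]:=\lim_{n\to\infty}u[\mu_n]:\R^N\to[0,\infty],
\]
where $\{\mu_n\}$ is any sequence of good measures increasing to $\mu$.
\end{definition}

By \cite{BP}, a Radon measure is good if and only if it vanishes on the sets of zero $\mathrm{Cap}_{2,p'}$-capacity. In Section \ref{sec:pre} we check that $u[\mu]$ does not depend on $\{\mu_n\}$, and that it solves $\cL u=\mu$ in the sense of distributions in every open set where $\mu$ is locally finite.

Since the holes may become dense, we use local convergence in measure of $[0,\infty]$-valued functions. It is given by the distance
\begin{equation}\label{metric}
\bd(u,v):=\int_{\R^N}|e^{-u}-e^{-v}|\,\rho\dd x,\qquad \rho(x):=c\,e^{-\sqrt{1+|x|^2}},\quad\int_{\R^N}\rho\dd x=1.
\end{equation}
Unless another topology is named, $u_j\to u$ means $\bd(u_j,u)\to0$.

Our first result says that the holes act in the limit as a source, which is the same for all data.

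\begin{theorem}\label{th:compact}
Let $p>1$ and let $\{K_j\}$ be any sequence of closed subsets of $\R^N$.

(i) There are a subsequence and $\mu\in\GM$ such that $U[K_j]\to u[\mu]$.

(ii) If $\mu\in\GM$ and $U[K_j]\to u[\mu]$, then $U[K_j,f]\to u[f+\mu]$ for every $0\le f\in L^\infty(\R^N)$.
\end{theorem}

The proof rests on Theorem \ref{th:approx}, by which the blow-up condition can be replaced, up to an error $C/m$, by a source of mass at most $e^m$, uniformly with respect to the set. We find this source by solving an optimal control problem. The error is estimated by means of a weighted gradient inequality for the adjoint state (Proposition \ref{prop:grad}).

If $p<\frac N{N-2}$, there is $\ell>0$ such that $\ell|x|^{-2/(p-1)}$ solves $\cL u=0$ in $\R^N\setminus\{0\}$, and hence $U[K]\ge\ell\dist(\cdot,K)^{-2/(p-1)}$. Consequently every limit of $\{U[K_j]\}$ is infinite on a closed set and solves $\cL u=0$ outside it, so no finite source appears. We therefore turn to the range $p\ge\frac N{N-2}$.

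For a compact set $K\subset B_R$ we define a nonlinear capacity as the flux
\begin{equation}\label{cap}
\capa_R(K):=-\int_{\partial B_R}\partial_r U[K]\dd S .
\end{equation}
The next theorem expresses $\mu$ in terms of this capacity. For locally finite measures it gives a necessary and sufficient condition for convergence.

\begin{theorem}\label{th:formula}
Assume $p\ge\frac N{N-2}$.

(i) Let $\mu\in\GM$ and $U[K_j]\to u[\mu]$. Then, for every $R>0$ and every open set $A\subset B_R$,
\begin{equation}\label{formula}
\mu(A)=\sup\sum_{i}\limsup_{j\to\infty}\capa_R(K_j\cap F_i),
\end{equation}
where the supremum is over all finite families of pairwise disjoint compact sets $F_i\subset A$. If $\mu(A)<\infty$, then \eqref{formula} also holds with $\liminf$ in place of $\limsup$.

(ii) Conversely, suppose that a nonnegative Radon measure $\mu$ satisfies both versions of \eqref{formula} for all $R$ and $A$. Then $\mu$ is good and $U[K_j]\to u[\mu]$.
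\end{theorem}

Every measure in $\GM$ does occur, and the limits have an intrinsic description.

\begin{theorem}\label{th:closure}
Assume $p\ge\frac N{N-2}$. For a measurable function $u:\R^N\to[0,\infty]$ the following statements are equivalent.

(i) $U[K_j]\to u$ for some closed sets $K_j$.

(ii) $U[\R^N\setminus D_j]\to u$ for some smooth bounded connected open sets $D_j$.

(iii) $u=u[\mu]$ for some $\mu\in\GM$.

(iv) $\cL(u\wedge k)\ge0$ in $\R^N$ for every $k>0$.
\end{theorem}

The domains in (ii) are balls from which finitely many small balls are removed. For periodic holes the source is explicit.

\begin{theorem}\label{th:periodic}
Assume $p\ge\frac N{N-2}$. Let $\Omega$ be a smooth bounded domain, let $T$ be a compact set with nonempty interior, let $r_\ep\to0^+$, and put
\[
K_\ep:=(\R^N\setminus\Omega)\cup\bigcup_{z\in\ep\Z^N\cap\Omega}(z+r_\ep T).
\]
Suppose that the following limit exists and is finite:
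\[
\lambda:=\begin{cases}
\displaystyle\capa_\infty(T)\lim_{\ep\to0}\ep^{-N}r_\ep^{N-2p'}&\text{if }p>\frac N{N-2},\\[2mm]
\displaystyle\Lambda_N\lim_{\ep\to0}\ep^{-N}|\ln r_\ep|^{-\frac{N-2}2}&\text{if }p=\frac N{N-2}.
\end{cases}
\]
Here $\capa_\infty(T):=\lim_{R\to\infty}\capa_R(T)\in(0,\infty)$ and $\Lambda_N:=(N-2)|\partial B_1|\big(\frac{N-2}{\sqrt2}\big)^{N-2}$. Then, for every $0\le f\in L^\infty(\R^N)$, the functions $U[K_\ep,f]$ converge to the maximal solution of
\[
-\Delta u+u^p=f+\lambda\quad\text{in }\Omega .
\]
\end{theorem}

Finally let $p=\frac{N+2}{N-2}$ and $\kappa_N:=\frac{4(N-1)}{N-2}$. The metric $u^{4/(N-2)}|\mathrm dx|^2$ has scalar curvature $-\kappa_Nu^{-p}\Delta u$. The large solution in a smooth bounded domain defines its Loewner--Nirenberg metric, which is complete and has scalar curvature $-\kappa_N$. In the plane, the hyperbolic metric is continuous under kernel convergence of domains (Hejhal \cite{Hj}). In higher dimensions only a lower bound on the curvature survives in general.

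\begin{corollary}\label{cor:LN}
Let $\Omega\subset\R^N$ be open, and let $u\in C^2(\Omega)$ be positive and tend to $+\infty$ at every point of $\partial\Omega$. Then $u^{4/(N-2)}|\mathrm dx|^2$ is a limit, locally in measure in $\Omega$, of Loewner--Nirenberg metrics of smooth bounded domains if and only if its scalar curvature is at least $-\kappa_N$.
\end{corollary}

With $\Omega=\R^N$ this applies to the Euclidean metric and to the round metric. For this exponent the critical radius in Theorem \ref{th:periodic} is $\ep^{2N/(N-2)}$, the square of the critical radius for the Dirichlet condition.
\medskip

\noindent\textbf{Organization of the paper.} Section \ref{sec:pre} collects the basic properties of $u[\mu]$ and $U[K,f]$. The uniform approximation theorem is proved in Section \ref{sec:approx}. Theorem \ref{th:compact} is proved in Section \ref{sec:compact} and Theorem \ref{th:formula} in Section \ref{sec:formula}. Section \ref{sec:holes} treats small separated holes and contains the proofs of Theorems \ref{th:closure} and \ref{th:periodic} and of Corollary \ref{cor:LN}. The gradient inequality is established in the Appendix.

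\subsection{Notations}
\begin{itemize}
\item $B(x,r)$ is the open ball, $B_r=B(0,r)$, and $\omega_N=|\partial B_1|$. The Newtonian kernel is $G(x)=c_N|x|^{2-N}$, with $c_N^{-1}=(N-2)\omega_N$.
\item $K^\delta=\{x:\dist(x,K)<\delta\}$. Functions are identified with measures through Lebesgue measure. For an open set $O$, $\infty_O\in\GM$ is the increasing limit of $M\one_O\dd x$ as $M\to\infty$.
\item The symbols $\wedge$ and $\vee$ denote the minimum and the maximum, for functions and for measures.
\item Equations and inequalities are understood in the sense of distributions, and $\cL$ is applied to nonnegative functions in $L^p_{loc}$. Integrals without a domain are over $\R^N$.
\item Unless otherwise stated, $C$ denotes positive constants depending only on $N$ and $p$.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{Comparison and local estimates}
We use Kato's inequality \cite{Ka} in the following form. If $w_i,h_i\in L^1_{loc}$ and $\Delta w_i\ge h_i$ for $i=1,2$, then
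\begin{equation}\label{kato}
\Delta(w_1\vee w_2)\ge h_1\one_{\{w_1>w_2\}}+h_2\one_{\{w_1<w_2\}}+\tfrac12(h_1+h_2)\one_{\{w_1=w_2\}}.
\end{equation}
It follows by mollifying $w_1,w_2$ and composing with $\frac12\big(s+t+\sqrt{(s-t)^2+\delta^2}\big)$, which is convex and nondecreasing in $s$ and $t$.

If $\cL u\le\cL v$ in an open set $A$, then \eqref{kato} gives $\cL (u-v)^+\le0$. The Keller--Osserman estimate, applied to the mollifications of $(u-v)^+$, yields
\begin{equation}\label{KO}
u\le v+C\dist(\cdot,\R^N\setminus A)^{-\frac2{p-1}}\quad\text{a.e. in }A.
\end{equation}
For $A=\R^N$ this is the comparison principle of Brezis \cite{Br}:
\begin{equation}\label{comp}
\cL u\le\cL v\ \text{ in }\R^N\quad\Longrightarrow\quad u\le v .
\end{equation}
In particular $u[f]\le\|f\|_\infty^{1/p}$, so $u[f]\in W^{2,r}_{loc}$ for all $r<\infty$ when $f$ is bounded. Also $u[\nu]\le G*\nu$ whenever $G*\nu\in L^p_{loc}$.

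If $\cL u=\nu\ge0$ in $A$ and $0\le\zeta\in C_c^\infty(A)$, testing with $\zeta^{2p'}$ and using Young's inequality gives
\begin{equation}\label{local}
\int u^p\zeta^{2p'}\dd x\le2\int\zeta^{2p'}\dd\nu+C(\zeta).
\end{equation}
Hence, if the good measures $\nu_j$ are locally uniformly bounded, then $\{u[\nu_j]\}$ is bounded in $L^p_{loc}$. The Laplacians are then locally bounded measures, so the sequence is relatively compact in $L^1_{loc}$.

\subsection{Measure data}
We recall the result of Baras and Pierre. It is stated in \cite{BP} for bounded domains, and passes to $\R^N$ by exhaustion and \eqref{local}.

\begin{theorem}[\cite{BP}]\label{th:BP}
A nonnegative Radon measure is good if and only if it vanishes on all Borel sets of zero $\mathrm{Cap}_{2,p'}$-capacity. In this case it is a countable sum of compactly supported nonnegative measures $\sigma$ with $G*\sigma\in L^p_{loc}(\R^N)$.
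\end{theorem}

Thus finite sums of good measures are good, and so is any nonnegative measure dominated by a good one. If $\nu_n\uparrow\nu$ and $\nu$ is good, then $u[\nu_n]\uparrow u[\nu]$ by \eqref{comp} and monotone convergence.

Now let two sequences $\{\mu_n\}$ and $\{\mu_n'\}$ of good measures increase to the same $\mu$. Taking densities with respect to a common finite measure, we see that $\mu_k'\wedge\mu_n\uparrow\mu_k'$ as $n\to\infty$. Hence $u[\mu_k']\le\lim_nu[\mu_n]$. By symmetry, $u[\mu]$ is well defined.

\begin{lemma}\label{lem:concave}
Let $\nu,\nu',\sigma\in\GM$ and $\nu\le\nu'$. Then $u[\nu]\le u[\nu']$, $u[\sigma+\nu]\le u[\sigma]+u[\nu]$, and
\begin{equation}\label{contract}
\bd(u[\sigma+\nu],u[\sigma+\nu'])\le\bd(u[\nu],u[\nu']).
\end{equation}
\end{lemma}

\begin{proof}
We may choose good measures $\nu_n\uparrow\nu$ and $\nu_n'\uparrow\nu'$ with $\nu_n\le\nu_n'$, so it suffices to consider good measures. The first inequality is \eqref{comp}.

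Put $a=u[\sigma+\nu]$, $b=u[\nu']$ and $c=u[\nu]$. Since $a,b\ge c$, convexity gives $(a+b-c)^p\ge a^p+b^p-c^p$. Hence $\cL(a+b-c)\ge\sigma+\nu'$, and
\[
0\le u[\sigma+\nu']-a\le b-c .
\]
The case $\nu=0$ gives subadditivity. Since $a\ge c$, we also obtain $e^{-a}-e^{-u[\sigma+\nu']}\le e^{-c}-e^{-b}$, which implies \eqref{contract}.
\end{proof}

Different measures in $\GM$ may have the same solution. The next lemma shows that this does not affect our statements.

\begin{lemma}\label{lem:unique}
Let $\mu,\mu'\in\GM$ and $u:=u[\mu]=u[\mu']$.

(i) If $A$ is open and $\mu(A)<\infty$, then $u\in L^p_{loc}(A)$ and $\mu=\cL u=\mu'$ in $A$. In particular $\mu(A)=\mu'(A)$ for every open set $A$.

(ii) $u[\sigma+\mu]=u[\sigma+\mu']$ for every $\sigma\in\GM$.
\end{lemma}

\begin{proof}
Let $\mu_n\uparrow\mu$ and $\mu_n'\uparrow\mu'$ be good measures.

(i) By \eqref{local}, $u\in L^p_{loc}(A)$. Both $u[\mu_n]$ and $u[\mu_n']$ increase to $u$, so $\mu_n$ and $\mu_n'$ converge to $\cL u$ in $\mathcal D'(A)$.

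(ii) If $\nu$ is good, $\cL a\ge\nu$ and $\cL b\ge\nu$, then $\cL(a\wedge b)\ge\nu$. This is \eqref{kato} for $u[\nu]-a$ and $u[\nu]-b$.

Fix $n$ and put $b=u[\mu_n+\mu_n']$. For $k\ge n$ we have $\cL(u[\mu_k]\wedge b)\ge\mu_n$, and letting $k\to\infty$ gives $\cL(u\wedge b)\ge\mu_n$. Likewise $\cL(u\wedge b)\ge\mu_n'$. Hence the Radon measure $\cL(u\wedge b)$ dominates $\mu_n\vee\mu_n'$, and $u\ge u[\mu_n\vee\mu_n']$ by \eqref{comp}.

Therefore $\mu'':=\lim_n\mu_n\vee\mu_n'$ dominates $\mu$ and $\mu'$ and satisfies $u[\mu'']=u$. By \eqref{contract}, $u[\sigma+\mu]=u[\sigma+\mu'']=u[\sigma+\mu']$.
\end{proof}

\subsection{Maximal solutions and their flux}

\begin{lemma}\label{lem:max}
Let $K$ be closed and $0\le f\in L^\infty(\R^N)$. Then $u[f+\infty_{K^\delta}]\downarrow U[K,f]$ as $\delta\downarrow0$.
\end{lemma}

\begin{proof}
Put $u_M=u[f+M\one_{K^\delta}]$ and $d=\dist(\cdot,K)$. Let $0\le\zeta\in C_c^\infty(B_{\delta/2})$ with $\zeta(0)=1$, and let $t>0$. If $M\ge\|\cL(t\zeta)\|_\infty$, then $u_M\ge t\zeta(\cdot-x)$ for every $x\in K^{\delta/2}$, by \eqref{comp}. Hence $u_M\to\infty$ uniformly on $K^{\delta/2}$.

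Outside the closure of $K^\delta$, the functions $u_M$ solve $\cL u=f$, and they are locally bounded by \eqref{KO} with $v=\|f\|_\infty^{1/p}$. So the decreasing limit in the statement is infinite on $K$ and solves \eqref{eq}.

Let $w\ge0$ be any solution of \eqref{eq}. By \eqref{KO} it is bounded on $\{d>\delta/4\}$. For large $M$ the function $z=(w-u_M)^+\one_{\{d>\delta/4\}}$ therefore vanishes on $K^{\delta/2}$ and satisfies $\cL z\le0$ in $\R^N$. Thus $z=0$, and $w\le u[f+\infty_{K^\delta}]$. Hence the limit is the largest solution.
\end{proof}

Lemmas \ref{lem:concave} and \ref{lem:max} give
\begin{gather}
U[K]\le U[K\cup K']\le U[K]+U[K'],\label{subadd}\\
\bd(u[f+\infty_{K^\delta}],U[K,f])\le\bd(u[\infty_{K^\delta}],U[K])\to0\quad\text{as }\delta\to0.\label{thicken}
\end{gather}

Let $0<R'<R$. For a solution $v\ge0$ of $\cL v=0$ in $\{|x|>R'\}$ put
\[
\Phi_R(v):=-\int_{\partial B_R}\partial_rv\dd S,
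\]
so that $\capa_R(K)=\Phi_R(U[K])$. On this class of solutions $\Phi_R$ is \emph{continuous} with respect to $\bd$, by \eqref{KO} and interior elliptic estimates. It is also \emph{nondecreasing}. Indeed, if $v\le v'$, then $v'-v$ is nonnegative, subharmonic and tends to zero at infinity, so its spherical mean is nonincreasing. Finally, if $\sigma$ is good and has compact support in $B_R$, then
\begin{equation}\label{fluxid}
\Phi_R(u[\sigma])=\sigma(B_R)-\int_{B_R}u[\sigma]^p\dd x .
\end{equation}

\section{Uniform approximation by sources of bounded mass}\label{sec:approx}

The essential feature of the following result is that neither bound depends on $a$.

\begin{theorem}\label{th:approx}
Let $a\ge0$ be a bounded function with compact support, and let $m\ge1$. There is a measurable function $b$ such that
\[
0\le b\le a,\qquad\int b\dd x\le e^m,\qquad\bd(u[a],u[b])\le\frac Cm,
\]
where $C$ depends only on $N$ and $p$.
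\end{theorem}

\begin{proof}
\textbf{Step 1: choice of $b$.} Put $\eta=e^{-m}$ and consider
\[
J(b):=\int(1-e^{-u[b]})\rho\dd x-\eta\int b\dd x,\qquad0\le b\le a.
\]
The admissible set is weak-$*$ sequentially compact in $L^\infty$. By elliptic estimates and \eqref{comp}, weak-$*$ convergence of admissible data implies locally uniform convergence of the solutions. So $J$ has a maximizer $b$. Since $J(b)\ge J(0)=0$, we have $\int b\dd x\le e^m$. Set
\[
u=u[b],\qquad V=pu^{p-1},\qquad g=\rho e^{-u}.
\]

Let $G_V$ be the minimal Green operator of $-\Delta+V$ in $\R^N$. Its kernel is positive, symmetric and at most $G(x-y)$. Every $z\ge0$ with $(-\Delta+V)z\ge k\ge0$ satisfies $z\ge G_Vk$. The adjoint state
\[
\psi:=G_Vg
\]
is positive, lies in $W^{2,r}_{loc}$ for all $r<\infty$, and tends to zero at infinity. We claim that
\begin{equation}\label{optimal}
b=a\quad\text{a.e. in }\{\psi>\eta\}.
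\end{equation}

Let $k=(a-b)\one_{\{\psi>\eta\}}$ and $z_t=(u[b+tk]-u)/t\ge0$ for $0<t<1$. Then $-\Delta z_t\le k$ and $z_t$ tends to zero at infinity, so $z_t\le G*k$. Along a sequence $t\to0$, the functions $z_t$ therefore converge boundedly and locally uniformly to a solution $z\ge0$ of $(-\Delta+V)z=k$. Hence
\[
0\ge\lim\frac{J(b+tk)-J(b)}t=\int gz\dd x-\eta\int k\dd x\ge\int(\psi-\eta)k\dd x .
\]
This forces $k=0$ and proves \eqref{optimal}.
\medskip

\noindent\textbf{Step 2: estimates for the adjoint state.} Since $(-\Delta+V)u=b+(p-1)u^p$, we have $u\ge(p-1)G_V(u^p)$. By symmetry of $G_V$,
\begin{equation}\label{upsi}
(p-1)\int u^p\psi\dd x\le\int gu\dd x\le1 .
\end{equation}

Next let $y=\rho e^{-pu}$. From $\Delta u\le u^p$ and $\Delta\ln\rho\ge-N$ we get $\Delta y\ge y\,\Delta\ln y\ge-(N+pu^p)y$. As $p>1$,
\[
(-\Delta+V)y\le(N+pu^p+pu^{p-1})\rho e^{-pu}\le Cg .
\]
The function $y$ tends to zero at infinity, so $y\le C\psi$ by the maximum principle. Therefore
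\begin{equation}\label{gpsi}
g=\rho^{1/p'}y^{1/p}\le C\rho^{1/p'}\psi^{1/p},\qquad\text{that is,}\qquad(g/\psi)^{p'}\psi\le C\rho .
\end{equation}
Now $\Delta\psi/\psi=V-g/\psi$ and $V^{p'}=p^{p'}u^p$. By \eqref{upsi} and \eqref{gpsi}, $\int|\Delta\psi/\psi|^{p'}\psi\dd x\le C$. Proposition \ref{prop:grad} then gives
\begin{equation}\label{H}
\int H^{p'}\psi\dd x\le C,\qquad\text{where }H:=V+|\nabla\ln\psi|^2 .
\end{equation}
\medskip

\noindent\textbf{Step 3: the error.} Put
\[
w=u[a]-u\ge0,\qquad Q=(u+w)^p-u^p-Vw\ge0 .
\]
Then
\begin{equation}\label{weq}
-\Delta w+Vw+Q=a-b .
\end{equation}
Moreover $Q\ge w^p-pu^{p-1}w\ge\frac12w^p-Cu^p$, whence
\begin{equation}\label{wQ}
w\le C(Q^{1/p}+u).
\end{equation}

Choose a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,-m]$, $\chi=1$ on $[-m/2,\infty)$ and $|\chi'|+|\chi''|\le C/m$. The $C^2$ function $\theta=\chi^{2p'}$ satisfies
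\[
\theta'\ge0,\qquad\theta'+|\theta''|\le\frac Cm\,\theta^{1/p}.
\]
Below, $\theta,\theta',\theta''$ are evaluated at $\ln\psi$. The function $\zeta=\psi\,\theta$ has compact support and vanishes on $\{\psi\le\eta\}$. So $\zeta(a-b)=0$ a.e.\ by \eqref{optimal}. Furthermore
\[
\Delta\zeta=(\theta+\theta')(V\psi-g)+(\theta'+\theta'')|\nabla\ln\psi|^2\psi .
\]
Testing \eqref{weq} with $\zeta$, we find
\[
\int(\theta+\theta')gw\dd x+\int\theta Q\psi\dd x=\int\big[\theta'V+(\theta'+\theta'')|\nabla\ln\psi|^2\big]w\psi\dd x .
\]
By \eqref{wQ}, H\"older's inequality, \eqref{upsi} and \eqref{H}, the right-hand side is at most
\[
\frac Cm\int H\big((\theta Q)^{1/p}+u\big)\psi\dd x
\le\frac Cm\Big[\Big(\int\theta Q\psi\dd x\Big)^{1/p}+1\Big]
\le\int\theta Q\psi\dd x+\frac Cm .
\]
Hence $\int\theta gw\dd x\le C/m$. Since $\theta=1$ on $\{\psi\ge e^{-m/2}\}$, we conclude from \eqref{gpsi} that
\[
\bd(u[a],u)=\int g(1-e^{-w})\dd x\le\int\theta gw\dd x+\int_{\{\psi<e^{-m/2}\}}g\dd x\le\frac Cm+Ce^{-\frac m{2p}}\le\frac Cm .\qedhere
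\]
\end{proof}

\section{Compactness and the limit equation}\label{sec:compact}

When $\{u_j\}$ is only bounded in $L^p$, the functions $u_j^p$ may concentrate, and $\cL u_j$ need not converge to $\cL u$. Inequalities between two such sequences are nevertheless preserved. This is a local form of the monotonicity of reduced limits found by Marcus and Ponce \cite{MP}. For a power nonlinearity the proof is short.

\begin{lemma}\label{lem:reduced}
Let $A$ be open and let $f\in L^\infty(A)$ be of arbitrary sign. Let $u_j,v_j\ge0$ be bounded in $L^p_{loc}(A)$ and converge a.e.\ to $u,v$. If $\cL u_j\le\cL v_j+f$ in $A$ for all $j$, then $\cL u\le\cL v+f$ in $A$.
\end{lemma}

\begin{proof}
Put $w_j=u_j-v_j$ and $h_j=u_j^p-v_j^p-f$, and define $w,h$ in the same way. Then $w_j\to w$ in $L^1_{loc}(A)$ and $\Delta w_j\ge h_j$. Let $k>0$ be such that $\{w=-k\}$ is a null set. By \eqref{kato},
\[
\Delta\big(w_j\vee(-k)\big)\ge h_j\big(\one_{\{w_j>-k\}}+\tfrac12\one_{\{w_j=-k\}}\big).
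\]
The right-hand side converges a.e.\ to $h\one_{\{w>-k\}}$. It is bounded below by $-pk\,v_j^{p-1}-|f|$, which is bounded in $L^{p'}_{loc}(A)$ and hence locally equi-integrable. Fatou's lemma gives $\Delta(w\vee(-k))\ge h\one_{\{w>-k\}}$. Letting $k\to\infty$, we obtain $\Delta w\ge h$.
\end{proof}

Let $\cE=\{E_1,E_2,\dots\}$ be the countable family of finite unions of closed dyadic cubes, and put $E_0=\R^N$.

\begin{proposition}\label{prop:compact}
For any sequence of closed sets there are a subsequence $\{K_j\}$ and $\mu\in\GM$ with the following properties.

(a) $U[K_j,f]\to u[f+\mu]$ for every $0\le f\in L^\infty(\R^N)$.

(b) If $E\in\cE$ and $v$ is a limit point of $\{U[K_j\cap E]\}$, then $u[\one_{\inte E}\,\mu]\le v\le u[\one_E\,\mu]$.
\end{proposition}

\begin{proof}
\textbf{Step 1: construction of $\mu$.} By \eqref{thicken} we can choose $0<\delta_j\le1/j$ so that the open sets $O_{j,i}:=(K_j\cap E_i)^{\delta_j}$ satisfy
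\begin{equation}\label{c1}
\bd(u[\infty_{O_{j,i}}],U[K_j\cap E_i])\le1/j\qquad\text{for }0\le i\le j .
\end{equation}
For all $j,i$ and all integers $m\ge1$, apply Theorem \ref{th:approx} to $a=M\one_{O_{j,i}\cap B_M}$ with $M$ large. We obtain bounded functions $b_{j,i,m}\ge0$, vanishing outside $O_{j,i}$, such that
\begin{equation}\label{c2}
\int b_{j,i,m}\dd x\le e^m,\qquad\bd(u[b_{j,i,m}],u[\infty_{O_{j,i}}])\le C/m .
\end{equation}
Put
\[
\nu_j^m:=\sum_{i=0}^m\sum_{l=1}^mb_{j,i,l}.
\]
These functions increase with $m$, and for fixed $m$ their integrals are bounded in $j$. Since $b_{j,0,m}\le\nu_j^m\le\infty_{O_{j,0}}$,
\begin{equation}\label{c3}
\bd(u[\nu_j^m],u[\infty_{O_{j,0}}])\le C/m .
\end{equation}

By \eqref{local} and a diagonal argument, there is a subsequence along which $u[\nu_j^m]$ converges a.e.\ to some $u^m\in L^p_{loc}$, for every $m$. Put $\mu^m=\cL u^m$. Lemma \ref{lem:reduced} gives $0\le\mu^m\le\mu^{m+1}$. So the $\mu^m$ are good measures, $u^m=u[\mu^m]$, and $\mu:=\lim_m\mu^m$ belongs to $\GM$.
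\medskip

\noindent\textbf{Step 2: proof of (a).} For fixed $m$ the sequence $\{u[f+\nu_j^m]\}_j$ is bounded in $L^p_{loc}$ and relatively compact in $L^1_{loc}$. By Lemma \ref{lem:reduced}, used in both directions, each of its limit points $w$ satisfies $\cL w=f+\mu^m$. Hence $u[f+\nu_j^m]\to u[f+\mu^m]$.

By \eqref{contract}, \eqref{thicken}, \eqref{c1} and \eqref{c3},
\[
\bd(U[K_j,f],u[f+\nu_j^m])\le\frac1j+\frac Cm .
\]
Therefore
\[
\limsup_{j\to\infty}\bd(U[K_j,f],u[f+\mu])\le\frac Cm+\bd(u[f+\mu^m],u[f+\mu]),
\]
and the right-hand side tends to zero as $m\to\infty$.
\medskip

\noindent\textbf{Step 3: proof of (b).} Let $E=E_i$, and pass to a subsequence along which $U[K_j\cap E]\to v$. By \eqref{c1}, also $u[\infty_{O_{j,i}}]\to v$.

Let $m\ge i$ and let $w$ be a limit point of $\{u[b_{j,i,m}]\}_j$. We have $b_{j,i,m}\le\nu_j^m$, and $b_{j,i,m}=0$ outside $E^{1/j}$. So Lemma \ref{lem:reduced} gives $0\le\cL w\le\mu^m$ in $\R^N$ and $\cL w=0$ outside $E$. Hence $w\le u[\one_E\mu]$. By \eqref{c2}, $\bd(w,v)\le C/m$. Letting $m\to\infty$ we get $v\le u[\one_E\mu]$.

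Now let $A$ be open with $\overline A\subset\inte E$. For large $j$ we have $A\cap O_{j,0}\subset O_{j,i}$, and hence $u[\one_A\nu_j^m]\le u[\infty_{O_{j,i}}]$. Any limit point $w$ of $\{u[\one_A\nu_j^m]\}_j$ thus satisfies $w\le v$. By Lemma \ref{lem:reduced}, $\cL w\ge0$ in $\R^N$ and $\cL w\ge\mu^m$ in $A$. Therefore $v\ge w\ge u[\one_A\mu^m]$. It remains to let $m\to\infty$ and $A\uparrow\inte E$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:compact}}]
Statement (i) is contained in Proposition \ref{prop:compact}.

Assume that $U[K_j]\to u[\mu]$. Every subsequence has a further subsequence along which Proposition \ref{prop:compact} holds with some $\tilde\mu\in\GM$. Taking $f=0$ gives $u[\tilde\mu]=u[\mu]$. By Lemma \ref{lem:unique} (ii), $U[K_j,f]\to u[f+\tilde\mu]=u[f+\mu]$ along this subsequence. This proves (ii).
\end{proof}

\section{Identification of the limit measure}\label{sec:formula}

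\begin{proof}[\textbf{Proof of Theorem \ref{th:formula}}]
(i) Whenever we apply Proposition \ref{prop:compact} to a subsequence of $\{K_j\}$, the resulting measure $\tilde\mu$ satisfies $u[\tilde\mu]=u[\mu]$. By Lemma \ref{lem:unique}, $\tilde\mu$ and $\mu$ give the same mass to every open set, and they coincide in $A$ if $\mu(A)<\infty$. Also, by Theorem \ref{th:compact} (i), every subsequence of $\{U[K_j\cap E]\}$ has a limit point.
\medskip

\noindent\textbf{Step 1: upper bound for the capacities.} We may assume $\mu(A)<\infty$. Let $F\subset A'\subset A$, with $F$ compact and $A'$ open. Choose $E\in\cE$ with $F\subset E\subset A'$.

Take a subsequence along which $\capa_R(K_j\cap F)$ tends to its upper limit. We may assume that Proposition \ref{prop:compact} holds along it and that $U[K_j\cap E]\to v$. By the continuity and monotonicity of $\Phi_R$, Proposition \ref{prop:compact} (b) and \eqref{fluxid},
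\[
\limsup_{j\to\infty}\capa_R(K_j\cap F)\le\Phi_R(v)\le\Phi_R(u[\one_E\mu])\le\mu(A').
\]
Disjoint compact subsets of $A$ have disjoint open neighbourhoods in $A$. Hence the supremum in \eqref{formula} is at most $\mu(A)$.
\medskip

\noindent\textbf{Step 2: splitting of a measure.} Let $\sigma\ge0$ have compact support in $A$, with $G*\sigma\in L^p_{loc}$. Since $p\ge\frac N{N-2}$, $G\notin L^p_{loc}$, so $\sigma$ has no atoms.

For small $h>0$ take a grid of cubes of side $h$ whose faces are $\sigma$-null. Let $P_1,\dots,P_n$ be the open cubes which meet the support of $\sigma$; they lie in $A$. Choose $F_i\in\cE$ with $F_i\subset P_i$, so that the measures $\sigma_i:=\one_{\inte F_i}\sigma$ have total mass at least $\sigma(A)-h$. By \eqref{fluxid},
\[
\sum_i\Phi_R(u[\sigma_i])\ge\sigma(A)-h-\int_{B_R}\sum_i(G*\sigma_i)^p\dd x .
\]
Moreover
\[
\sum_i(G*\sigma_i)^p\le(G*\sigma)\max_i(G*\sigma_i)^{p-1}\le(G*\sigma)^p .
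\]
If $G*\sigma(x)<\infty$, the measure $G(x-y)\dd\sigma(y)$ is finite, compactly supported and has no atoms. So $\max_iG*\sigma_i(x)\to0$ as $h\to0$. By dominated convergence,
\begin{equation}\label{split}
\liminf_{h\to0}\sum_i\Phi_R(u[\sigma_i])\ge\sigma(A).
\end{equation}
\medskip

\noindent\textbf{Step 3: lower bound for the capacities.} Apply Proposition \ref{prop:compact} once, obtaining a subsequence and a measure $\tilde\mu$. Let $\sigma\le\tilde\mu$ be as in Step 2. By Proposition \ref{prop:compact} (b),
\[
\limsup_{j\to\infty}\capa_R(K_j\cap F_i)\ge\Phi_R(u[\sigma_i]).
\]
By \eqref{split}, the supremum in \eqref{formula} is at least $\sigma(A)$. By Theorem \ref{th:BP}, the supremum of $\sigma(A)$ over all such $\sigma$ is $\tilde\mu(A)=\mu(A)$. This proves \eqref{formula}.

If $\mu(A)<\infty$, take instead $\sigma\le\mu$. For each $i$, apply Proposition \ref{prop:compact} to a subsequence along which $\capa_R(K_j\cap F_i)$ tends to its lower limit. The resulting measure coincides with $\mu$ in $A$, so this lower limit is at least $\Phi_R(u[\sigma_i])$. We conclude as before.
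\medskip

(ii) Every subsequence has a further subsequence along which $U[K_j]\to u[\tilde\mu]$ for some $\tilde\mu\in\GM$. Upper limits along a subsequence lie between the lower and upper limits of the whole sequence. So (i) and the hypothesis give $\tilde\mu(A)=\mu(A)<\infty$ for all bounded open sets $A$. Hence $\tilde\mu=\mu$. By Lemma \ref{lem:unique} (i), $\mu$ is good, and the whole sequence converges to $u[\mu]$.
\end{proof}

\section{Small holes and the set of all limits}\label{sec:holes}

In this section we assume $p\ge\frac N{N-2}$, that is, $\gamma:=(p-1)(N-2)\ge2$.

\subsection{One hole}
The behaviour at infinity in part (ii) of the next lemma goes back to V\'eron \cite{Ve}. We include a proof because it follows quickly from part (i).

\begin{lemma}\label{lem:one}
Let $T\subset\overline{B_r}$ be compact, $v=U[T]$, and $\phi(t)=\capa_t(T)$ for $t\ge2r$.

(i) The function $\phi$ is nonincreasing, and
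\begin{equation}\label{one1}
-\phi'(t)=\int_{\partial B_t}v^p\dd S,\qquad v\le C\phi(t)t^{2-N}\ \text{ on }\partial B_t .
\end{equation}
Either $\phi\equiv0$, or $\phi>0$ and
\begin{equation}\label{one2}
0\le(\phi^{1-p})'(t)\le Ct^{1-\gamma}.
\end{equation}

(ii) Let $T$ have nonempty interior. If $\gamma>2$, then $\capa_\infty(T)\in(0,\infty)$. If $\gamma=2$, then $\phi(t)\sim\Lambda_N(\ln t)^{-\frac{N-2}2}$ as $t\to\infty$.

(iii) For small $s>0$, $\capa_1(sT)=s^{N-2p'}\capa_{1/s}(T)$.
\end{lemma}

\begin{proof}
(i) The identity is the divergence theorem. The spherical mean $\bar v$ tends to zero at infinity, so
\begin{equation}\label{mean}
\bar v(t)=\int_t^\infty\frac{\phi(s)}{\omega_Ns^{N-1}}\dd s\le c_N\phi(t)t^{2-N}.
\end{equation}
By \eqref{KO}, $v^{p-1}\le C|x|^{-2}$ for $|x|\ge3r/2$. Harnack's inequality for $\Delta v=v^{p-1}v$ then gives $C^{-1}\bar v(t)\le v\le C\bar v(t)$ on $\partial B_t$. This proves \eqref{one1}, and hence $-\phi'\le C\phi^pt^{1-\gamma}$.

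If $\phi$ vanishes somewhere, then $v=0$ in $\{|x|>r\}$ by the strong maximum principle. Otherwise we obtain \eqref{one2}.

(ii) Here $v\ge u[\one_{\inte T}]>0$, so $\phi>0$. If $\gamma>2$, then $\phi^{1-p}$ is bounded by \eqref{one2}.

Let $\gamma=2$. Then $\phi(\infty)=0$. Otherwise $v\ge c|x|^{2-N}$ near infinity for some $c>0$, so $v^p$ would not be integrable there, contrary to \eqref{one1}. It follows that $t\phi'/\phi\to0$, and \eqref{mean} gives $\bar v(t)\sim c_N\phi(t)t^{2-N}$.

It also follows that $|x|^2v^{p-1}\to0$. Hence the limit points of $v(t\,\cdot)/\bar v(t)$ as $t\to\infty$ are positive harmonic functions in $\R^N\setminus\{0\}$, which are radial. Thus $v(x)\sim\phi(|x|)G(x)$, and
\[
(\phi^{1-p})'(t)\sim\frac{(p-1)\omega_Nc_N^p}t=\frac{2c_N^{p-1}}{(N-2)^2\,t}.
\]
Integrating gives the assertion.

(iii) This follows from $U[sT](x)=s^{-2/(p-1)}U[T](x/s)$.
\end{proof}

\subsection{Many separated holes}

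\begin{proposition}\label{prop:holes}
For each $\ep>0$, let $\{x_i\}$ be a subset of $\ep\Z^N$ contained in a fixed ball, and let $T_i\subset\overline{B_{r_\ep}}$ be compact sets. Put $c_i=\capa_1(T_i)$ and $H_\ep=\bigcup_i(x_i+T_i)$. Assume that, as $\ep\to0$,
\[
r_\ep^{N-2}=o(\ep^N),\qquad\max_ic_i=O(\ep^N),\qquad\sum_ic_i\delta_{x_i}\rightharpoonup\mu\ \text{ weakly}.
\]
Then $\mu$ is good and $U[H_\ep]\to u[\mu]$.
\end{proposition}

\begin{proof}
In this proof the constants may depend on the data, but not on $\ep$ or $i$, and all error terms are uniform in $i$. There are $O(\ep^{-N})$ holes. Write $U=U[H_\ep]$, $U_i=U[x_i+T_i]$ and $\phi_i(t)=\capa_t(T_i)$. Define $s=s_\ep$ by
\[
s^{N-2}=\max\big\{(2r_\ep)^{N-2},\ \ep^N/|\ln\ep|\big\}.
\]
Then $s\ge2r_\ep$ and $s^{N-2}=o(\ep^N)$; in particular $s=o(\ep)$.

If $c_i>0$, integrating \eqref{one2} over $(s,1)$ gives
\[
0\le1-\Big(\frac{c_i}{\phi_i(s)}\Big)^{p-1}\le Cc_i^{p-1}s^{2-\gamma}|\ln s|\le C(\ep^Ns^{2-N})^{p-1}s^2|\ln s|\to0 .
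\]
If $c_i=0$, then $\phi_i\equiv0$. In both cases $\phi_i(t)=c_i+o(\ep^N)$ for $s\le t\le1$. By \eqref{one1},
\begin{equation}\label{h1}
\int_{\{s<|x-x_i|<1\}}U_i^p\dd x=o(\ep^N),\qquad U_i(x)\le C\ep^N|x-x_i|^{2-N}\quad\text{for }|x-x_i|\ge s .
\end{equation}
The sum of $\ep^N|x-x_k|^{2-N}$ over those $k$ with $|x-x_k|\ge\ep/2$ is uniformly bounded. So \eqref{subadd} gives
\begin{equation}\label{h2}
U_i\le U\le U_i+C\ \text{ in }B(x_i,\ep/2),\qquad U\le C\ \text{ outside }\bigcup_iB(x_i,\ep/2).
\end{equation}

Let $\vartheta\in C_c^\infty(B_2)$ be radial and nonincreasing, with $\vartheta=1$ in $B_1$. Put
\[
\vartheta_i(x)=\vartheta\Big(\frac{x-x_i}s\Big),\qquad\xi=1-\sum_i\vartheta_i .
\]
By Theorem \ref{th:compact} (i), it suffices to identify the limit $u$ of $U$ along a convergent subsequence. We have $\xi\to1$ in measure. By \eqref{h1} and \eqref{h2}, $\xi U^p$ is bounded by a constant plus a function which tends to zero in $L^1$. Hence $u$ is bounded, and $\xi U\to u$ and $\xi U^p\to u^p$ in $L^1_{loc}$.

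For $\varphi\in C_c^\infty(\R^N)$, the function $\varphi\xi$ vanishes near $H_\ep$. Using it as a test function gives
\[
\int\xi\,(-U\Delta\varphi+U^p\varphi)\dd x=-\sum_i\int U(\varphi\Delta\vartheta_i+2\nabla\varphi\cdot\nabla\vartheta_i)\dd x ,
\]
where the $i$-th integral is over $\{s<|x-x_i|<2s\}$. In this integral, replacing $U$ by $U_i$ costs $O(s^{N-2})=o(\ep^N)$, by \eqref{h2}. Replacing $\varphi$ by the constant $\varphi(x_i)$ then costs $O(s\,\ep^N)$, by \eqref{h1}. Finally, $-\int U_i\Delta\vartheta_i\dd x=\int\nabla U_i\cdot\nabla\vartheta_i\dd x$ is an average of $\phi_i$ over $(s,2s)$, so it equals $c_i+o(\ep^N)$.

The right-hand side is therefore $\sum_ic_i\varphi(x_i)+o(1)$. Letting $\ep\to0$, we obtain $\cL u=\mu$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:periodic}}]
Let $H_\ep$ be the union of the holes and $F=\R^N\setminus\Omega$. By Lemma \ref{lem:one}, $\ep^{-N}\capa_1(r_\ep T)\to\lambda$. Since $\lambda<\infty$, we have $r_\ep^{N-2}=o(\ep^N)$. Proposition \ref{prop:holes} gives $U[H_\ep]\to u[\lambda\one_\Omega]$.

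It remains to add the fixed set $F$. Given $\tau>0$, choose $\delta$ and then $M$ so that $a=M\one_{F^\delta}$ satisfies
\[
\bd(U[F],u[\infty_{F^\delta}])+\bd(u[\infty_{F^\delta}],u[a])\le\tau .
\]
By \eqref{contract}, $\bd(u[\sigma+\infty_{F^{\delta'}}],u[\sigma+a])\le\tau$ for all $\sigma\in\GM$ and all $\delta'<\delta$. Take first $\sigma=f+\infty_{H_\ep^{\delta'}}$, then $\sigma=f+\lambda\one_\Omega$, and let $\delta'\to0$. Lemma \ref{lem:max} yields
\[
\bd(U[K_\ep,f],U[H_\ep,f+a])\le\tau,\qquad\bd(U[F,f+\lambda],u[f+a+\lambda\one_\Omega])\le\tau .
\]
By Theorem \ref{th:compact} (ii), $U[H_\ep,f+a]\to u[f+a+\lambda\one_\Omega]$. As $\tau$ is arbitrary, $U[K_\ep,f]\to U[F,f+\lambda]$.
\end{proof}

\subsection{The closure of the set of large solutions}

\begin{proof}[\textbf{Proof of Theorem \ref{th:closure}}]
Clearly (ii) implies (i), and (i) implies (iii) by Theorem \ref{th:compact}. If $\nu$ is good, then $\cL(u[\nu]\wedge k)\ge0$ by \eqref{kato}. Passing to increasing limits shows that (iii) implies (iv).

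To prove that (iv) implies (ii), let $\mathcal C$ be the set of functions satisfying (ii). It is closed with respect to $\bd$.
\medskip

\noindent\textbf{Step 1: $u[h]\in\mathcal C$ for $0\le h\in C_c(\R^N)$.} By Lemma \ref{lem:one}, the function $c(r):=\capa_1(\overline{B_r})$ is positive, continuous and nondecreasing for small $r>0$. Moreover $c(r)\to0$ and $r^{N-2}=o(c(r))$ as $r\to0$.

For small $\ep$ and each $x_i\in\ep\Z^N$ with $h(x_i)>0$, choose $r_i$ with $c(r_i)=\ep^Nh(x_i)$. Then $\max_ir_i^{N-2}=o(\ep^N)$. The closed balls $\overline{B(x_i,r_i)}$ are disjoint, and by Proposition \ref{prop:holes} their union $H_\ep$ satisfies $U[H_\ep]\to u[h]$.

The domain $D_\ep=B_{1/\ep}\setminus H_\ep$ is smooth, bounded and connected. By \eqref{subadd},
\[
U[H_\ep]\le U[\R^N\setminus D_\ep]\le U[H_\ep]+U[\R^N\setminus B_{1/\ep}],
\]
and the last term tends to zero locally uniformly by \eqref{KO}. Hence $u[h]\in\mathcal C$.
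\medskip

\noindent\textbf{Step 2: $u[\nu]\in\mathcal C$ for every good measure $\nu$.} By Theorem \ref{th:BP} and monotone convergence, we may assume that $\nu$ has compact support and $G*\nu\in L^p_{loc}$. Let $h_n$ be mollifications of $\nu$. Then $u[h_n]\le G*h_n$, and $G*h_n\to G*\nu$ in $L^p_{loc}$. So the functions $u[h_n]^p$ are locally equi-integrable, and every limit point of $\{u[h_n]\}$ solves $\cL u=\nu$. Thus $u[h_n]\to u[\nu]$.
\medskip

\noindent\textbf{Step 3: conclusion.} If $u$ satisfies (iv), then $\nu_k=\cL(u\wedge k)$ is a good measure and $u\wedge k=u[\nu_k]\in\mathcal C$. Since $u\wedge k\to u$, we have $u\in\mathcal C$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:LN}}]
The scalar curvature is at least $-\kappa_N$ if and only if $\cL u\ge0$ in $\Omega$.

Suppose that this holds, and extend $u$ by $+\infty$ outside $\Omega$. Then $u\wedge k=k$ in a neighbourhood of $\R^N\setminus\Omega$, and $\cL(u\wedge k)\ge0$ in $\Omega$ by \eqref{kato}. So $u$ satisfies (iv) in Theorem \ref{th:closure}, and hence (ii).

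Conversely, let large solutions converge to $u$ locally in measure in $\Omega$. By Theorem \ref{th:compact}, a subsequence converges in $\R^N$. Its limit satisfies (iv) and equals $u$ in $\Omega$. Since $u$ is locally bounded in $\Omega$, we obtain $\cL u\ge0$ there.
\end{proof}

\appendix
\section{A weighted gradient inequality}

The pointwise estimate \eqref{pointwise} below is a variant of the interpolation inequalities of Hedberg \cite{He} and of Maz'ya and Shaposhnikova \cite{MS}. We take the maximal function with respect to the measure $\psi\dd x$, and for this reason no doubling or Muckenhoupt condition on $\psi$ is needed.

\begin{proposition}\label{prop:grad}
Let $1<q<\infty$, and let $\psi\in W^{2,r}_{loc}(\R^N)$, with $r>N$, be positive. Then
\[
\int|\nabla\ln\psi|^{2q}\,\psi\dd x\le C(N,q)\int\Big|\frac{\Delta\psi}\psi\Big|^q\psi\dd x .
\]
\end{proposition}

\begin{proof}
Put
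\[
M(x):=\sup_{s>0}\frac{\int_{B(x,s)}|\Delta\psi|\dd y}{\int_{B(x,s)}\psi\dd y}.
\]
This is the centred maximal function of $\Delta\psi/\psi$ with respect to the Radon measure $\psi\dd x$. For every Radon measure on $\R^N$, the centred maximal operator is bounded on the corresponding $L^q$ space, with a bound depending only on $N$ and $q$. This is a consequence of the Besicovitch covering theorem \cite[Theorem 2.19]{Mat}. It therefore suffices to prove that
\begin{equation}\label{pointwise}
|\nabla\psi(x)|^2\le C(N)\,M(x)\,\psi(x)^2 .
\end{equation}

We may take $x=0$ and assume $M:=M(0)<\infty$. Let $t>0$ satisfy $Mt^2\le1$. Denote by $\bar\psi(s)$ the mean of $\psi$ over $\partial B_s$, and put $S=\sup_{s\le t}\bar\psi(s)$. For $s\le t$,
\[
\bar\psi'(s)=\frac1{\omega_Ns^{N-1}}\int_{B_s}\Delta\psi\dd y\le\frac M{\omega_Ns^{N-1}}\int_{B_s}\psi\dd y\le\frac{MSs}N .
\]
Hence $S\le\psi(0)+S/(2N)$, and so $S\le2\psi(0)$. It follows that
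\[
\int_{B_s}|\Delta\psi|\dd y\le2M\psi(0)|B_s|\qquad\text{for }s\le t .
\]
We differentiate Green's representation formula in $B_t$ at the origin and sum over dyadic annuli. This gives
\[
|\nabla\psi(0)|\le\frac Nt\,\bar\psi(t)+C(N)\int_{B_t}\frac{|\Delta\psi(y)|}{|y|^{N-1}}\dd y\le C(N)\,\psi(0)\Big(\frac1t+Mt\Big).
\]
Choosing $t=M^{-1/2}$, or letting $t\to\infty$ if $M=0$, we obtain \eqref{pointwise}.
\end{proof}

\end{document}
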